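\documentclass[10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp $L^p$-bounds for semigroups generated by accretive quadratic differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q$ be a complex-valued quadratic form on $\R^{2n}$ with $\re q\ge 0$. With no further assumption on $q$, we find all pairs $1\le p,r\le\infty$ for which $e^{-tq^w(x,D)}$ is bounded $L^p(\R^n)\to L^r(\R^n)$. Whenever the norm is finite for small $t$, we show that it is comparable, from above and from below, to $t^{-\mu(p,r)}$. The exponent $\mu$ is an explicit piecewise linear function of $(1/p,1/r)$, determined by three integers attached to the Hamilton matrix of $q$. This replaces the upper bounds of White and of Alphonse and Bernier by the exact rate. If the singular space of $q$ is trivial, we obtain the order of the norm for all $t>0$ and all $(p,r)$, including $p>r$. We also show that, for $p\ne2$, the semigroup stays bounded on $L^p$ as $t\to0^+$ exactly when $q(0,\xi)$ is sectorial. The main tool is a formula, valid up to dimensional constants, for the $L^p\to L^r$ norm of any operator with a non-degenerate complex Gaussian kernel.
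\end{abstract}

{\let\thefootnote\relax\footnote{\emph{AMS Subject Classifications}: 35S30, 47A30, 47D06, 47G10}}

\section{Introduction and Statement of Results}

This note determines the size, between Lebesgue spaces, of the solution operator of the initial value problem
\begin{align}\label{ivp}
\begin{cases}
\partial_t u+q^w(x,D)u=0,\quad t>0,\ x\in\R^n,\\
u|_{t=0}\in L^2(\R^n).
\end{cases}
\end{align}
Here $q(x,\xi)$ is a complex-valued quadratic form on $\R^{2n}$ with $\re q\ge0$, and $q^w(x,D)$ is its Weyl quantization. The heat, Schr\"odinger and Kolmogorov equations are of this type, as is the Kramers--Fokker--Planck equation with a quadratic potential. H\"ormander \cite{Hor} showed that (\ref{ivp}) is solved by a strongly continuous semigroup of contractions $G(t)=e^{-tq^w(x,D)}$ on $L^2(\R^n)$. Since $q$ denotes the symbol, we call the Lebesgue exponents $p$ and $r$. For an operator $T$ on $L^2(\R^n)$ we write
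\[
\norm{T}_{p\to r}=\sup\{\norm{Tu}_r: u\in L^2\cap L^p,\ \norm{u}_p\le1\}\in[0,\infty].
\]

To describe what is known about $\norm{G(t)}_{p\to r}$, we need some symplectic linear algebra. Let $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, where the dot product is bilinear. The Hamilton matrix $F$ of $q$ is defined by $q(X,Y)=\sigma(X,FY)$, with $q(\cdot,\cdot)$ the polarization of $q$. Thus $F(x,\xi)=\frac12(q'_\xi,-q'_x)$. Consider the decreasing sequence of subspaces
\begin{align}
S_0=\R^{2n},\qquad S_j=\R^{2n}\cap\bigcap_{l=0}^{j-1}\ker\big[(\re F)(\im F)^l\big],\quad j\ge1.
\end{align}
By the Cayley--Hamilton theorem it is constant for $j\ge2n$. Its final value $S$ is the \emph{singular space} of Hitrik and Pravda-Starov \cite{HP}. Let $k_0\ge0$ be the least integer with $S_{k_0+1}=S$.

When $S=\{0\}$, the spectrum of $q^w(x,D)$ is discrete and consists of the numbers $\sum_{j=1}^n(1+2l_j)(-i\lambda_j)$, where the $l_j\ge0$ are integers and $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $F$ in the open upper half-plane \cite[Theorem 1.2.2]{HP}. Put $\rho=-i\sum\lambda_j$ and $\gamma=\re\rho>0$. The eigenvalue $\rho$ is algebraically simple and has a Gaussian eigenfunction $u_0$ \cite[Theorem 2.1]{OPP}. Let $v_0$ be the corresponding eigenfunction of the adjoint $\overline q^{\,w}(x,D)$.

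For $S=\{0\}$ and $p\le r$, White \cite[Theorem 1.1]{White} proved that $\norm{G(t)}_{p\to r}$ is comparable to $e^{-\gamma t}$ at large times, and that
\begin{align}\label{white}
c\le\norm{G(t)}_{p\to r}\le Ct^{-(2k_0+1)n},\quad 0<t\ll1.
\end{align}
Let $V=\{0\}\times\R^n$. Alphonse and Bernier \cite{AB} then showed that $G(t)$ is bounded $L^p\to L^r$ for all $p\le r$ if and only if $S\cap V=\{0\}$, and that in this case
\begin{align}\label{ab}
\norm{G(t)}_{p\to r}\le Ct^{-\frac n2\delta-nk_0\max(\delta,1-\delta)},\quad \delta=\frac1p-\frac1r\ge0,\quad 0<t\le1.
\end{align}
This is the best general short time bound of which we are aware. When $\re q=0$, the operator $G(t)$ is metaplectic, and the pairs $(p,r)$ for which such operators are bounded were characterized by Giacchi \cite{Gia}. Bounds for $G(t)$ on modulation spaces may be found in \cite{GRT}.

Our aim is to find the exact rate, for every $q$ and every $(p,r)$. It involves three integers. With $\pi_1(x,\xi)=x$, the first two are
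\begin{align}
d=\sum_{j=0}^{k_0}(2j+1)\dim\frac{V\cap S_j}{V\cap S_{j+1}},\qquad
d'=\sum_{j=0}^{k_0}(2j+1)\dim\frac{\pi_1S_j}{\pi_1S_{j+1}}.
\end{align}
For the third, write the complex Hamilton flow in $n\times n$ blocks and set
\begin{align}
\kappa_t=e^{-2itF}=\begin{pmatrix}A_t&B_t\\C_t&D_t\end{pmatrix},\qquad m(t)=\dim\ker B_t,\qquad s=\dim(S\cap V).
\end{align}
By analyticity, we may fix $t_0>0$ such that $m(t)$ has a constant value $m$ on $(0,t_0]$. Let $N$ be the least order of vanishing at $t=0$ among the minors of $B_t$ of size $n-m$, with $N=0$ if $m=n$. We will see that $m(t)\le s$ for all $t>0$. So if $S\cap V=\{0\}$, then $t_0$ is arbitrary and $N$ is the order of vanishing of $\det B_t$. Define
\begin{align}\label{mu}
\mu(p,r)=
\begin{cases}
\displaystyle\frac N2\Big(\frac1p-\frac1r\Big)+\frac{d-N}2\abs{\frac1p+\frac1r-1},&p\le r,\\[3mm]
\displaystyle\frac{d'}2\Big(\frac1r-\frac1p\Big)+(d-N)\max\Big(\frac1p-\frac12,\ \frac12-\frac1r,\ 0\Big),&p\ge r.
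\end{cases}
\end{align}

\begin{theorem}\label{main}
Let $q$ be a complex-valued quadratic form on $\R^{2n}$ with $\re q\ge0$, and let $1\le p,r\le\infty$.
\begin{enumerate}
\item If $S=\{0\}$, there are $c,C>0$, depending only on $q$, such that
\begin{align}\label{alltime}
c\,\min(t,1)^{-\mu(p,r)}e^{-\gamma t}\le\norm{G(t)}_{p\to r}\le C\min(t,1)^{-\mu(p,r)}e^{-\gamma t},\quad t>0.
\end{align}
Moreover, $e^{\gamma t}\norm{G(t)}_{p\to r}\to\norm{u_0}_r\norm{v_0}_{p'}/\abs{\langle u_0,v_0\rangle}$ as $t\to\infty$.
\item Let $S$ be arbitrary and $t>0$. If $p\le r$, then $\norm{G(t)}_{p\to r}<\infty$ if and only if
\begin{align}\label{criterion}
m(t)\Big(\frac1p-\frac1r\Big)=0\quad\text{and}\quad\big(s-m(t)\big)\Big(\frac1p+\frac1r-1\Big)=0.
\end{align}
If $p>r$, then $\norm{G(t)}_{p\to r}<\infty$ if and only if $S\subset V$.
\item Let $S$ be arbitrary. There are $c,C>0$, depending only on $q$ and $t_0$, such that whenever the norm is finite,
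\begin{align}\label{short}
c\,t^{-\mu(p,r)}\le\norm{G(t)}_{p\to r}\le Ct^{-\mu(p,r)},\quad0<t\le t_0.
\end{align}
\end{enumerate}
\end{theorem}

The terms containing $d-N$ in (\ref{mu}) measure a loss caused by dispersion. Whether there is such a loss can be read off from the second order part of the operator alone.

\begin{corollary}\label{cor}
Let $\re q\ge0$ and $p\in[1,\infty]\setminus\{2\}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\sup_{0<t\le t_0}\norm{G(t)}_{p\to p}<\infty$;
\item[(ii)] $m=s$ and $N=d$;
\item[(iii)] there is $C>0$ such that $\abs{\im q(0,\xi)}\le C\re q(0,\xi)$ for all $\xi\in\R^n$.
\end{enumerate}
\end{corollary}

Let us compare these results with the earlier ones in two examples, both with $S=\{0\}$ and $k_0=1$. The Kramers--Fokker--Planck symbol is $\abs{\eta}^2+\frac14\abs v^2+i(v\cdot\xi-ax\cdot\eta)$, where $x,v\in\R^{n/2}$ and $a\in\R\setminus\{0\}$. Here $S_1=\{v=\eta=0\}$, so $d=d'=2n$, and $N=2n$ by Corollary \ref{cor}. Hence $\mu=n\abs{1/p-1/r}$, which is strictly smaller than the exponent in (\ref{ab}) for every $p\le r$. For $q=\abs x^2+i\abs\xi^2$ we have $S_1=V$, $d=3n$ and $d'=N=n$. Then $\mu(1,\infty)=n/2$, where (\ref{white}) and (\ref{ab}) give $3n$ and $3n/2$. Also $\mu(p,p)=2n\abs{1/p-1/2}$, so in this example the norm on $L^p$ does blow up for every $p\ne2$.

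For hypoelliptic Ornstein--Uhlenbeck operators, $d$ is the familiar exponent in the small time asymptotics of the heat kernel (see \cite{BP}), and (\ref{short}) follows from the explicit positive kernel. The large time assertions in Point 1 follow by a routine spectral argument once boundedness is known. The substance of Theorem \ref{main} lies in the exact short time rate for general complex $q$ and in the classification of Point 2.

We now indicate the ideas of the proof. After a regularization, $G(t)$ has a complex Gaussian kernel, and four basic quantities attached to this kernel are given by determinants. We estimate them by a Taylor expansion of the averages of $\re q$ along the flow. Such expansions are standard for controllability Gramians \cite{BP}, and were used for quadratic operators in \cite{HPV,ABpolar}. The new step is to show that these four quantities, together with the $L^2$ norm, determine every $L^p\to L^r$ norm up to a factor depending only on $n$. Lieb \cite{Lieb} proved that, in a range of exponents which includes $1<p\le r<\infty$, it suffices to test a Gaussian kernel on Gaussian functions. That leaves an optimization over complex matrices, and we do not use his theorem. Instead we show that Riesz--Thorin interpolation is sharp on each of five regions of the square of exponents. For $p\le r$ one Gaussian test function is enough. For $p>r$ we use the classical device of sums with random signs, as in the inequalities of Khintchine and Rosenthal.

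The note is organized as follows. Section 2 contains the reduction to Gaussian kernels and the determinant estimates. Section 3 treats general Gaussian kernels. In Section 4 we combine the two.

\section{Reduction to Operators with Gaussian Kernels}

By a \emph{Gaussian} on $\R^l$ we mean a function $ce^{-Q}$, where $c\in\C\setminus\{0\}$ and $Q$ is a complex quadratic form with positive definite real part. Integrating a Gaussian in some of its variables gives a Gaussian in the others. To a Gaussian kernel $K(x,y)$ on $\R^n\times\R^n$ we attach the numbers
\begin{align}\label{four}
\nu=\abs{K(0,0)},\qquad\alpha=\norm{K(\cdot,0)}_2^2,\qquad\beta=\norm{K(0,\cdot)}_2^2,\qquad H=\norm K_{L^2(\R^{2n})}^2.
\end{align}
In this section we approximate $G(t)$ by operators with Gaussian kernels and estimate these numbers. We fix $t_1>0$ and take $0<t\le t_1$. The notation $f\asymp g$ means $cg\le f\le Cg$, where for now $c,C>0$ depend only on $q$ and $t_1$.

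For $X=(x,\xi)\in\C^{2n}$ let $\omega(X)=\frac1i\sigma(X,\overline X)=2\im(\xi\cdot\overline x)$. Given a complex linear canonical transformation $\kappa$ with blocks $A,B,C,D$, introduce the Hermitian forms
\[
W_\kappa(X)=\omega(\kappa X)-\omega(X),\qquad\widetilde W_\kappa(X)=W_\kappa(\kappa^{-1}X).
\]
Since $\kappa$ is canonical,
\begin{align}\label{inverse}
\kappa^{-1}(0,\xi)=(-B^T\xi,A^T\xi),\qquad\text{and so}\qquad\widetilde W_\kappa(0,\xi)=2\im\big(A^T\xi\cdot\overline{B^T\xi}\big).
\end{align}
We use the following facts from H\"ormander \cite[Section 5, in particular Proposition 5.9 and Theorem 5.12]{Hor}. To each $\kappa$ with $W_\kappa\ge0$ there corresponds a bounded operator $T_\kappa$ on $L^2(\R^n)$, defined up to sign. One has $T_{\kappa\kappa'}=\pm T_\kappa T_{\kappa'}$ and $G(t)=\pm T_{\kappa_t}$. If $\det B\ne0$, the kernel of $T_\kappa$ is
\[
K(x,y)=ce^{i\varphi(x,y)},\qquad\abs c=(2\pi)^{-n/2}\abs{\det B}^{-1/2},
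\]
where $\varphi$ is the quadratic form for which $\kappa(y,-\varphi'_y)=(x,\varphi'_x)$.

Suppose that $W_\kappa$ is positive definite. Then $B$ is invertible, because $B\eta=0$ implies $W_\kappa(0,\eta)=0$. The definition of $\varphi$ gives
\[
W_\kappa(X)=2(\im\varphi'')z\cdot\overline z,\qquad z=(\pi_1\kappa X,\pi_1X).
\]
The linear map $X\mapsto z$ has determinant $\pm\det B$, so $K$ is a Gaussian. This map sends $(0,\eta)$ to $(B\eta,0)$ and $\kappa^{-1}(0,\xi)$ to $(0,-B^T\xi)$. Hence the determinants of $W_\kappa$, $W_\kappa|_V$ and $\widetilde W_\kappa|_V$ equal $\abs{\det B}^2$ times those of $2\im\varphi''$, $2\im\varphi''_{xx}$ and $2\im\varphi''_{yy}$, respectively. Here $|_V$ means restriction to the complexification $V^\C$. Evaluating the Gaussian integrals in (\ref{four}), we get
\begin{align}\label{dets}
\nu^2=\frac{(2\pi)^{-n}}{\abs{\det B}},\qquad\alpha^2=\frac{(2\pi)^{-n}}{\det W_\kappa|_V},\qquad\beta^2=\frac{(2\pi)^{-n}}{\det\widetilde W_\kappa|_V},\qquad H^2=\frac1{\det W_\kappa}.
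\end{align}

We next study these forms for $\kappa=\kappa_t$. Differentiating $\omega(\kappa_tX)$ in $t$ gives
\begin{align}\label{gram}
W_{\kappa_t}(X)=4\int_0^t(\re q)(\kappa_\tau X,\overline{\kappa_\tau X})\,d\tau,\qquad
\widetilde W_{\kappa_t}(X)=4\int_{-t}^0(\re q)(\kappa_\tau X,\overline{\kappa_\tau X})\,d\tau.
\end{align}
Moreover $(\re q)(Y,\overline Y)\asymp\abs{(\re F)Y}^2$, as both are non-negative Hermitian forms with the same kernel. If $X\in S_j^\C$, induction on $l$ shows that $F^lX=(i\im F)^lX$ for $l\le j$. Therefore
\begin{align}\label{taylor}
(\re F)\kappa_\tau X=\frac{(2\tau)^j}{j!}(\re F)(\im F)^jX+\mathcal O(\abs\tau^{j+1}\abs X),\quad X\in S_j^\C,\ \abs\tau\le t_1.
\end{align}
For $X\in S^\C$, the same identity gives $\kappa_\tau X=e^{2\tau\im F}X\in S^\C$ and $(\re F)\kappa_\tau X=0$.

Let $U$ be either $V$ or $\R^{2n}$, and let $U_j$ be the orthogonal complement of $U\cap S_{j+1}$ in $U\cap S_j$. Decompose $X\in U^\C$ orthogonally as $X=X_\infty+\sum_{j=0}^{k_0}X_j$, with $X_\infty\in(U\cap S)^\C$ and $X_j\in U_j^\C$. We claim that
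\begin{align}\label{weights}
W_{\kappa_t}(X)\asymp\widetilde W_{\kappa_t}(X)\asymp\sum_{j=0}^{k_0}t^{2j+1}\abs{X_j}^2.
\end{align}
Put $Y_j=t^jX_j$ and $Y=\sum Y_j$. By (\ref{taylor}), for $\abs\tau\le1$,
\[
(\re F)\kappa_{t\tau}X=\sum_{j=0}^{k_0}\frac{(2\tau)^j}{j!}(\re F)(\im F)^jY_j+\mathcal O(t\abs Y).
\]
The real matrix $(\re F)(\im F)^j$ is injective on $U_j$, hence on $U_j^\C$. So the norm of the polynomial on the right, in $L^2(0,1)$ or in $L^2(-1,0)$, is a norm in $Y$ that does not depend on $t$. It is therefore comparable to $\abs Y$. For small $t$ the error is absorbed, and (\ref{weights}) follows from (\ref{gram}). The estimate extends to all $t\le t_1$ because both forms are non-decreasing in $t$, bounded, and independent of $X_\infty$.

If $B_t\eta=0$, then $W_{\kappa_t}(0,\eta)=0$, so $(0,\eta)\in(S\cap V)^\C$ by (\ref{weights}). Thus $m(t)\le s$. If $S\subset V$, the invariance of $S^\C$ under $\kappa_t$ gives $m(t)=s$.

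When $S\ne\{0\}$ the form $W_{\kappa_t}$ is degenerate, so we regularize. Let $q_0=\frac12(\abs x^2+\abs\xi^2)$ and $0<\epsilon\le1$, and put
\[
G_\epsilon(t)=G(t)e^{-\epsilon q_0^w}=\pm T_\kappa,\qquad\kappa=\kappa_tE_\epsilon,\qquad
E_\epsilon=\begin{pmatrix}\cosh\epsilon&-i\sinh\epsilon\\i\sinh\epsilon&\cosh\epsilon\end{pmatrix}.
\]
Then
\[
W_\kappa(X)=W_{\kappa_t}(E_\epsilon X)+W_{E_\epsilon}(X),\qquad
\widetilde W_\kappa(X)=\widetilde W_{\kappa_t}(X)+W_{E_\epsilon}(\kappa^{-1}X).
\]
Formula (\ref{gram}) for $q_0$ gives $W_{E_\epsilon}(X)\asymp\epsilon\abs X^2$. As $W_{\kappa_t}^{1/2}$ is a bounded seminorm, we also have $W_{\kappa_t}(E_\epsilon X)^{1/2}=W_{\kappa_t}(X)^{1/2}+\mathcal O(\epsilon\abs X)$. Consequently
\begin{align}\label{regW}
W_\kappa(X)\asymp W_{\kappa_t}(X)+\epsilon\abs X^2,\qquad\widetilde W_\kappa(X)\asymp\widetilde W_{\kappa_t}(X)+\epsilon\abs X^2.
\end{align}
In particular $G_\epsilon(t)$ has a Gaussian kernel. Let $s'=\dim\pi_1S$, and note that $\dim S_j=\dim(V\cap S_j)+\dim\pi_1S_j$. Comparable positive forms have comparable determinants, so (\ref{weights}) and (\ref{regW}) give, for $\epsilon\le\min(1,t^{2k_0+1})$,
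\begin{align}\label{detW}
\det W_\kappa|_V\asymp\det\widetilde W_\kappa|_V\asymp\epsilon^st^d,\qquad\det W_\kappa\asymp\epsilon^{s+s'}t^{d+d'}.
\end{align}

The upper right block of $\kappa$ is $B=B_t\cosh\epsilon-iA_t\sinh\epsilon$. By (\ref{inverse}),
\[
|B^T\xi|^2=\cosh^2\epsilon\,|B_t^T\xi|^2+\sinh^2\epsilon\,|A_t^T\xi|^2+\cosh\epsilon\,\sinh\epsilon\;\widetilde W_{\kappa_t}(0,\xi).
\]
The last term is non-negative and at most the sum of the other two. Since $|A_t^T\xi|^2+|B_t^T\xi|^2=|\kappa_t^{-1}(0,\xi)|^2\asymp\abs\xi^2$, we obtain $|B^T\xi|^2\asymp|B_t^T\xi|^2+\epsilon^2\abs\xi^2$. Let $\Delta(t)$ be the product of the non-zero singular values of $B_t$, an empty product being $1$. Once $\epsilon$ is smaller than all of them,
\begin{align}\label{detB}
\abs{\det B}\asymp\epsilon^{m(t)}\Delta(t).
\end{align}
By the Cauchy--Binet formula, $\Delta(t)^2$ is the sum of the squared moduli of the minors of $B_t$ of size $n-m(t)$. Hence $\Delta(t)/t^N$ is bounded above and below by positive constants on $(0,t_0]$.

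Finally we compare operator norms. The Mehler kernel of $e^{-\epsilon q_0^w}$ is positive and dominated by a heat kernel, so this operator is a contraction on every $L^p$. Thus $\norm{G_\epsilon(t)}_{p\to r}\le\norm{G(t)}_{p\to r}$. For $u\in L^2$ we have $G_\epsilon(t)u\to G(t)u$ in $L^2$, and Fatou's lemma along an almost everywhere convergent subsequence gives $\norm{G(t)}_{p\to r}\le\liminf_{\epsilon\to0}\norm{G_\epsilon(t)}_{p\to r}$. For $g=e^{-\abs x^2/2}$,
\[
\norm{G_\epsilon(t)g}_2=e^{-n\epsilon/2}\norm{G(t)g}_2\ge e^{-n/2}\norm{G(t_1)g}_2=\norm{G_1(t_1)g}_2>0,
\]
because $G_1(t_1)g$ is a Gaussian. So $\norm{G_\epsilon(t)}_{2\to2}\asymp1$.

Inserting (\ref{detW}) and (\ref{detB}) into (\ref{dets}), we may collect the results of this section as follows.

\begin{proposition}\label{reduction}
Let $\re q\ge0$ and $0<t\le t_1$.
\begin{enumerate}
\item We have $m(t)\le s$, with equality if $S\subset V$. On $(0,t_0]$, the function $\Delta(t)$ is comparable to $t^N$.
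\item For all $1\le p,r\le\infty$, $\norm{G_\epsilon(t)}_{p\to r}\to\norm{G(t)}_{p\to r}\in[0,\infty]$ as $\epsilon\to0^+$.
\item For all $\epsilon>0$ below a threshold depending on $t$, we have $\norm{G_\epsilon(t)}_{2\to2}\asymp1$, and $G_\epsilon(t)$ has a Gaussian kernel with
\[
\nu\asymp\big(\epsilon^{m(t)}\Delta(t)\big)^{-1/2},\qquad\alpha\asymp\beta\asymp(\epsilon^st^d)^{-1/2},\qquad H/\alpha\asymp(\epsilon^{s'}t^{d'})^{-1/2}.
\]
The implied constants depend only on $q$ and $t_1$.
\end{enumerate}
\end{proposition}

\section{The Norm of an Operator with a Gaussian Kernel}

Let $T$ be any integral operator on $\R^n$ with a Gaussian kernel $K$, and let $\nu,\alpha,\beta,H$ be as in (\ref{four}). By truncation and dominated convergence, $\norm T_{p\to r}$ is the usual norm of $T$ on all of $L^p$, even for $p=\infty$. In this section, the constants implied by $\lesssim$ and $\asymp$ depend only on $n$.

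A Gaussian $g$ on $\R^l$ attains its maximum modulus at $0$, and a dilation shows that
\begin{align}\label{scale}
\int\abs g^\theta=\theta^{-l/2}\abs{g(0)}^{\theta-1}\norm g_1,\quad\theta>0.
\end{align}
Hence, for $l\le2n$ and uniformly in $1\le\theta\le\infty$,
\begin{align}\label{gnorm}
\norm g_\theta\asymp\abs{g(0)}^{1-1/\theta}\norm g_1^{1/\theta}\asymp\abs{g(0)}^{1-2/\theta}\norm g_2^{2/\theta}.
\end{align}

We begin with the kernel of $T^*T$,
\[
P(x,y)=\int\overline{K(z,x)}K(z,y)\,dz.
\]
It is a Gaussian, with $\abs{P(x,y)}=\abs{P(y,x)}$, $P(0,0)=\alpha$ and $\int P(y,y)\,dy=H$. As $P(\cdot,y)=T^*K(\cdot,y)$,
\begin{align}\label{column}
\norm{P(\cdot,y)}_2^2\le\norm T_{2\to2}^2\,P(y,y).
\end{align}
The function $y\mapsto\norm{P(\cdot,y)}_1$ is a Gaussian, so it is largest at $0$. Schur's test for $T^*T$ then gives the first inequality in
\begin{align}\label{L2}
\norm T_{2\to2}^2\le\norm{P(\cdot,0)}_1\le2^{n/2}\norm T_{2\to2}^2.
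\end{align}
The second is (\ref{column}) at $y=0$, since $\norm{P(\cdot,0)}_2^2=2^{-n/2}\alpha\norm{P(\cdot,0)}_1$ by (\ref{scale}).

From now on assume that $\norm T_{2\to2}=1$. We draw two consequences from (\ref{L2}). The first is
\begin{align}\label{HS}
2^{-n}H\le\norm P_{L^2(\R^{2n})}^2\le H.
\end{align}
The upper bound follows by integrating (\ref{column}). For the lower bound, write $\abs{P(u+v,u)}^2=\alpha^2e^{-Q(u,v)}$. By Fischer's inequality, the determinant of the positive form $Q$ is at most the product of the determinants of $Q(\cdot,0)$ and $Q(0,\cdot)$. Together with (\ref{scale}) and (\ref{L2}), this gives
\[
\iint\abs P^2\ge\alpha^{-2}\int P(u,u)^2\,du\int\abs{P(v,0)}^2dv=2^{-n}H\norm{P(\cdot,0)}_1\ge2^{-n}H.
\]

The second consequence is a weighted estimate. Introduce the positive Gaussians
\[
\psi(y)=\alpha^{-1}\norm{K(\cdot,y)}_2^2,\qquad\chi(x)=\beta^{-1}\norm{K(x,\cdot)}_2^2.
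\]
They equal $1$ at the origin and have integrals $H/\alpha$ and $H/\beta$. The kernel $K(x,y)\psi(y)^{-1/4}$ is a multiple of the exponential of a quadratic form, and its squared $L^2$ norm is $\alpha\int\psi^{1/2}<\infty$. It is therefore a Gaussian, and (\ref{L2}) applies to it. The Cauchy--Schwarz inequality gives $\abs{P(x,0)}\le\alpha\psi(x)^{1/2}$, so
\[
\norm{T\psi^{-1/4}}_{2\to2}^2\le\int\psi(x)^{-1/4}\abs{P(x,0)}dx\le\alpha^{1/2}\int\abs{P(x,0)}^{1/2}dx=2^{n/2}\norm{P(\cdot,0)}_1\le2^n.
\]
The same argument for $T^*$ gives $\norm{\chi^{-1/4}T}_{2\to2}^2\le2^n$. Applying the three lines theorem to the function $z\mapsto\langle\chi^{-z/4}T\psi^{-(1-z)/4}u,v\rangle$, with $u,v\in C_c(\R^n)$, we conclude that
\begin{align}\label{weighted}
\norm{\chi^{-1/8}T\psi^{-1/8}}_{2\to2}\le2^{n/2}.
\end{align}

These estimates are enough to find all the norms of $T$.

\begin{proposition}\label{gauss}
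Let $T$ have a Gaussian kernel, with $\norm T_{2\to2}=1$. For $1\le p,r\le\infty$ put $a=\frac1p-\frac12$ and $b=\frac1r-\frac12$. Then, with constants depending only on $n$,
\begin{align}\label{five}
\norm T_{p\to r}\asymp\mathcal N(a,b):=
\left\{\begin{array}{lll}
\nu^{a-b}(\alpha/\nu)^{a+b},&a\ge\abs b,&\mathrm{(I)}\\[1mm]
\nu^{a-b}(\beta/\nu)^{-a-b},&-b\ge\abs a,&\mathrm{(I^*)}\\[1mm]
(H/\beta)^{b-a}(\alpha/\nu)^{2a},&0\le a\le b,&\mathrm{(II)}\\[1mm]
(H/\alpha)^{b-a}(\beta/\nu)^{-2b},&a\le b\le0,&\mathrm{(II^*)}\\[1mm]
(H/\alpha)^{-a}(H/\beta)^b,&a\le0\le b.&\mathrm{(III)}
\end{array}\right.
\end{align}
\end{proposition}

\begin{proof}
The five regions cover the square $[-\frac12,\frac12]^2$. Passing to $T^*$ exchanges $\alpha$ with $\beta$ and replaces $(a,b)$ by $(-b,-a)$. It therefore suffices to treat I, II and III.

\emph{Upper bounds.} In III, H\"older's inequality, (\ref{weighted}) and (\ref{scale}) give
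\[
\norm T_{p\to r}\le2^{n/2}\norm{\chi^{1/8}}_{1/b}\norm{\psi^{1/8}}_{1/\abs a}\lesssim(H/\beta)^b(H/\alpha)^{-a}.
\]
In particular $\norm T_{2\to1}\lesssim(H/\beta)^{1/2}$. We also have $\norm T_{2\to2}=1$, $\norm T_{1\to\infty}\le\nu$, and
\[
\norm T_{1\to1}\le\sup_y\norm{K(\cdot,y)}_1=\norm{K(\cdot,0)}_1=2^{n/2}\alpha/\nu.
\]
These are the required bounds at the vertices of the triangles I and II. Since $\log\mathcal N$ is affine on each triangle, the Riesz--Thorin theorem gives the upper bound throughout.

\emph{The lower bound in I.} All our lower bounds come from the inequality
\begin{align}\label{test}
\norm f_2^2=\langle Tf,h\rangle\le\norm T_{p\to r}\norm f_p\norm h_{r'},\qquad f=T^*h.
\end{align}
Take $h=K(\cdot,0)$, so that $f=P(\cdot,0)$. Then $f(0)=\alpha$, and $\norm f_1\asymp1$ by (\ref{L2}). From (\ref{gnorm}),
\[
\norm f_2^2\asymp\alpha,\qquad\norm f_p\asymp\alpha^{1/2-a},\qquad\norm h_{r'}\asymp\nu^{2b}\alpha^{1/2-b}.
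\]
Hence $\norm T_{p\to r}\gtrsim\alpha^{a+b}\nu^{-2b}$, which is the bound in I.

\emph{The lower bound at one point of II and one point of III.} Let $\lambda>0$. Choose a ball $\Omega\subset\R^n$ such that $M=\lambda\abs\Omega$ is an integer and $\int_\Omega\norm{P(\cdot,y)}_2^2\,dy\ge\frac12\norm P_2^2$. Let $y_1,\dots,y_M$ be uniformly distributed in $\Omega$ and let $e_1,\dots,e_M$ be uniform random signs, all independent. Set
\[
h=\sum_{j=1}^Me_jK(\cdot,y_j),\qquad f=T^*h=\sum_{j=1}^Me_jP(\cdot,y_j).
\]
By (\ref{HS}),
\begin{align}\label{m2}
\E\norm f_2^2=\lambda\int_\Omega\norm{P(\cdot,y)}_2^2\,dy\gtrsim\lambda H.
\end{align}
For complex numbers $c_j$, expanding the fourth power and using Jensen's inequality give, respectively,
\[
\E\Big|\sum e_jc_j\Big|^4\le\sum\abs{c_j}^4+3\sum_{j\ne l}\abs{c_j}^2\abs{c_l}^2,\qquad
\E\Big|\sum e_jc_j\Big|^{3/2}\le\Big(\sum\abs{c_j}^2\Big)^{3/4}\le\sum\abs{c_j}^{3/2}.
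\]
We apply these at each $x$, average over the $y_j$, and integrate in $x$. Since $\abs K\le\nu$ and $\norm{K(x,\cdot)}_2^2\le\beta$,
\begin{align}\label{m4h}
\E\norm h_4^4\le\lambda\iint\abs K^4+3\lambda^2\int\norm{K(x,\cdot)}_2^4\,dx\le(\lambda\nu^2+3\lambda^2\beta)H.
\end{align}
Similarly $\abs P\le\alpha$, and $\norm{P(x,\cdot)}_2^2\le\alpha$ by (\ref{column}). Using (\ref{HS}) and (\ref{gnorm}), we get
\begin{align}\label{m4f}
\E\norm f_4^4\le(\lambda\alpha^2+3\lambda^2\alpha)H,\qquad
\E\norm f_{3/2}^{3/2}\le\lambda\iint\abs P^{3/2}\lesssim\lambda\alpha^{-1/2}H.
\end{align}
Now take expectations in (\ref{test}), with $r=4/3$ and $p\in\{3/2,4\}$. As $\frac1p+\frac14\le1$, H\"older's inequality, (\ref{m2}) and (\ref{m4h}) yield
\[
\lambda H\lesssim\norm T_{p\to4/3}\big(\E\norm f_p^p\big)^{1/p}\lambda^{1/2}(\beta H)^{1/4},\qquad\lambda\ge\nu^2/\beta.
\]
We insert (\ref{m4f}), choosing $\lambda=\nu^2/\beta$ when $p=3/2$ and $\lambda=\max(\nu^2/\beta,\alpha)$ when $p=4$. This gives
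\begin{align*}
\norm T_{3/2\to4/3}&\gtrsim\lambda^{-1/6}H^{1/12}\alpha^{1/3}\beta^{-1/4}=(H/\beta)^{1/12}(\alpha/\nu)^{1/3}=\mathcal N(\tfrac16,\tfrac14),\\
\norm T_{4\to4/3}&\gtrsim(H/\alpha)^{1/4}(H/\beta)^{1/4}=\mathcal N(-\tfrac14,\tfrac14).
\end{align*}

\emph{The lower bound on all of II and III.} Let $\mathcal R$ be region II or III, and let $z_0$ be $(\frac16,\frac14)$ or $(-\frac14,\frac14)$, respectively. By the Riesz--Thorin theorem, $\Phi(a,b)=\log\norm T_{p\to r}-\log\mathcal N(a,b)$ is convex on $\mathcal R$. We have shown that $\Phi\le C_n$ on $\mathcal R$ and that $\Phi(z_0)\ge-C_n$. Since $z_0$ is an interior point of $\mathcal R$, there is an absolute constant $\theta\in(0,1)$ such that for every $z\in\mathcal R$ we can write $z_0=\theta z+(1-\theta)z'$ with $z'\in\mathcal R$. Then $-C_n\le\theta\Phi(z)+(1-\theta)C_n$, so $\Phi(z)\ge-2C_n/\theta$.
\end{proof}

\section{The Completion of the Proofs of Theorem \ref{main} and Corollary \ref{cor}}

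Constants may again depend on $q$ and $t_1$. We apply Proposition \ref{gauss} to $G_\epsilon(t)/\norm{G_\epsilon(t)}_{2\to2}$ and insert the estimates of Proposition \ref{reduction}. For $0<t\le t_1$ and all sufficiently small $\epsilon$, the result is
\begin{align}\label{master}
\norm{G_\epsilon(t)}_{p\to r}\asymp
\begin{cases}
\displaystyle\big(\epsilon^{m(t)}\Delta(t)\big)^{-(a-b)/2}\Big(\frac{\epsilon^{s-m(t)}t^d}{\Delta(t)}\Big)^{-\abs{a+b}/2},&p\le r,\\[4mm]
\displaystyle\big(\epsilon^{s'}t^{d'}\big)^{-(b-a)/2}\Big(\frac{\epsilon^{s-m(t)}t^d}{\Delta(t)}\Big)^{-\max(a,-b,0)},&p\ge r.
\end{cases}
\end{align}
The constants are independent of $\epsilon$, $t$, $p$ and $r$.

Fix $t$ and let $\epsilon\to0^+$. The left side tends to $\norm{G(t)}_{p\to r}$. Because $m(t)\le s$, each factor on the right contains a non-positive power of $\epsilon$, so the limit is finite exactly when both powers vanish. For $p\le r$ this is condition (\ref{criterion}). For $p>r$ it forces $s'=0$, that is, $S\subset V$. In that case $m(t)=s$, so the second power vanishes as well. As $t_1$ is arbitrary, Point 2 of Theorem \ref{main} is proved. Now take $t_1=t_0$, so that $\Delta(t)\asymp t^N$. When the powers of $\epsilon$ vanish, the right side of (\ref{master}) is comparable to $t^{-\mu(p,r)}$. This proves Point 3.

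Suppose next that $S=\{0\}$. Then $s=s'=m(t)=0$, all the norms are finite, and Point 3 gives (\ref{alltime}) on every bounded time interval. By (\ref{weights}), $W_{\kappa_t}$ is positive definite, so $G(t)$ has a Gaussian kernel and is compact for $t>0$. The eigenvalue $\rho$ is algebraically simple, and the rest of the spectrum of $q^w(x,D)$ has real part at least $\gamma+2\min_j\im\lambda_j$. The spectral expansion of compact semigroups \cite[Corollary V.3.2]{EN} therefore gives
\[
\norm{e^{\rho t}G(t)-\Pi}_{2\to2}\to0\quad\text{as }t\to\infty,\qquad\Pi u=\frac{\langle u,v_0\rangle}{\langle u_0,v_0\rangle}u_0.
\]
For $t\ge2$ we have
\[
e^{\rho t}G(t)-\Pi=e^{2\rho}G(1)\big(e^{\rho(t-2)}G(t-2)-\Pi\big)G(1),
\]
and $\norm{G(1)}_{p\to2}$ and $\norm{G(1)}_{2\to r}$ are bounded uniformly in $p$ and $r$. Thus $e^{\gamma t}\norm{G(t)}_{p\to r}$ converges, uniformly in $p$ and $r$, to
\[
\norm\Pi_{p\to r}=\frac{\norm{u_0}_r\norm{v_0}_{p'}}{\abs{\langle u_0,v_0\rangle}}.
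\]
By (\ref{gnorm}), this number lies between two positive constants depending only on $q$. Point 1 follows, and Theorem \ref{main} is proved.

\medskip

We turn to Corollary \ref{cor}. By Points 2 and 3, statement (i) holds if and only if $m=s$ and $d\le N$. If $m=s$, then both $\norm{G(t)}_{p\to p}$ and $\norm{G(t)}_{p'\to p'}$ are comparable to $t^{(N-d)\abs{1/p-1/2}}$, while $\norm{G(t)}_{2\to2}\asymp1$. Interpolation then forces $N\le d$. So (i) and (ii) are equivalent.

Write $q(0,\xi)=R\xi\cdot\xi$ with $R$ symmetric, so that $\pi_1F(0,\xi)=R\xi$. Assume (iii). The non-negative form $C\re R+\im R$ vanishes on $\ker\re R$, and hence $\ker\re R\subset\ker\im R$. Let $X=(0,\xi)\in V\cap S_j$ with $j\ge1$. Then $(\re F)X=0$, so $(\re R)\xi=0$ and $R\xi=0$. It follows that $FX=i(\im F)X\in i(V\cap S_{j-1})$. By iteration,
\[
F^l(V\cap S_j)\subset V^\C,\quad0\le l\le j.
\]
Now $F$ is skew-symmetric with respect to $\sigma$, and $\sigma$ vanishes on $V^\C\times V^\C$. So for $X=(0,\xi)\in V\cap S_j$ and $Y=(0,\eta)\in V\cap S_{j'}$ we have $\sigma(X,F^lY)=0$ whenever $l\le j+j'$. Therefore
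\[
\xi\cdot B_t\eta=\sigma(X,\kappa_tY)=\mathcal O(t^{j+j'+1}),
\]
and this expression vanishes identically if $X$ or $Y$ lies in $S$. In an orthonormal basis of $V$ adapted to the subspaces $V\cap S_j$, we thus have $B_t=0\oplus B_t'$, where $B_t'$ has size $n-s$ and $\det B_t'=\mathcal O(t^d)$. As $m\le s$, we get $m=s$ and $\Delta(t)=\abs{\det B_t'}$, so $N\ge d$. This gives (i).

Finally, assume (ii). For small $t$ the matrix $A_t$ is close to the identity, and
\[
Z_t=iB_t^T(A_t^T)^{-1}=2tR+\mathcal O(t^2)
\]
is symmetric because $\kappa_t$ is canonical. With $\eta=A_t^T\xi$, formula (\ref{inverse}) reads $\widetilde W_{\kappa_t}(0,\xi)=2(\re Z_t)\eta\cdot\overline\eta$. With $\tau=\tanh\epsilon$, the block $B$ in (\ref{detB}) satisfies $B^T=-i\cosh\epsilon\,(Z_t+\tau)A_t^T$. For small $\epsilon$, the estimates (\ref{regW}), (\ref{detW}) and (\ref{detB}) now give
\[
\abs{\det(Z_t+\tau)}\asymp\epsilon^mt^N=\epsilon^st^d\asymp\det(\re Z_t+\tau).
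\]
The quotient of the outer terms is $\prod_j(1+\theta_j^2)^{1/2}$, where the $\theta_j$ are the eigenvalues of $\im Z_t$ relative to the positive definite matrix $\re Z_t+\tau$. The $\theta_j$ are therefore bounded independently of $t$ and $\epsilon$, which means that
\[
\abs{(\im Z_t)\eta\cdot\eta}\le C(\re Z_t+\tau)\eta\cdot\eta,\quad\eta\in\R^n.
\]
Let $\epsilon\to0^+$, divide by $2t$, and let $t\to0^+$. We obtain (iii), and Corollary \ref{cor} is proved.

\end{document}
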